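\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Spanning trees and higher Laplace--Beltrami operators]{Spanning trees and higher Laplace--Beltrami operators on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the higher Laplace--Beltrami operators $L_m$ of a K\"ahler manifold as sums over directed multigraphs, with coefficients that count spanning trees. As an application, we prove a conjecture of Engli\v s and Peetre, previously known in rank at most $6$: on an irreducible Hermitian symmetric space of any rank $r$, the operators $L_1,L_3,\dots,L_{2r-1}$ freely generate the algebra of invariant differential operators. This is a case of a general criterion which can be checked on the unit disc. We also prove that the $L_m$ commute if and only if the manifold is locally symmetric.
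\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a K\"ahler manifold of dimension $n$, and denote covariant derivatives by a slash. The Laplacian $\Delta$ is the first member of the sequence
\begin{equation}\label{eqL}
L_mf=g^{i_1\bar j_1}\cdots g^{i_m\bar j_m}f_{/\bar j_1\cdots\bar j_m\,i_1\cdots i_m},\qquad m\geq1,
\end{equation}
of \emph{higher Laplace--Beltrami operators}, studied by Engli\v s and Peetre \cite{EP}. Up to sign, $L_m=(\bar D^m)^*\bar D^m$, where $\bar D$ is the covariant Cauchy--Riemann operator. With the Chern connection, \eqref{eqL} also makes sense for sections of a Hermitian holomorphic line bundle.

On the unit ball every $L_m$ is a polynomial in $\Delta$. On a bounded symmetric domain $\Omega$ of rank $r$, the algebra $\mathscr D(\Omega)$ of differential operators invariant under the identity component of the automorphism group is a polynomial algebra in $r$ variables. It is natural to ask how much of it the $L_m$ produce.

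\begin{conjecture}[Engli\v s--Peetre \cite{EP}, see also \cite{EX}]\label{conj}
On an irreducible bounded symmetric domain $\Omega$, the operators $L_m$ generate $\mathscr D(\Omega)$.
\end{conjecture}

Irreducibility cannot be dropped, since on $\Omega\times\Omega$ all $L_m$ commute with the exchange of the factors. Zhang \cite{Zha} showed that $L_1$ and $L_3$ generate in rank two. Engli\v s and Xu \cite{EX} proved the conjecture for $r\leq6$ by computing with graphs. To our knowledge it has remained open for $r\geq7$. The difficulty is that $L_m$ and $\Delta^m$ have the same principal symbol, so any new generator is hidden in terms of much lower order.

Other systems of generators are known. Shimura \cite{Shi} split $L_m$ into components indexed by partitions and found generators among them. The eigenvalues of these components were determined by Sahi and Zhang \cite{SZ}. Engli\v s \cite{Eng2} showed that the coefficients $Q_1,Q_3,\dots,Q_{2r-1}$ in the asymptotic expansion of the Berezin transform are generators. His proof rests on the product formula for the eigenvalues of that transform \cite{UU}.

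Our starting point is the work of Xu \cite{Xu2}. He showed that a sum over graphs is independent of the coordinates exactly when its coefficients are unchanged by certain edge contractions. A covariant differential operator is thus encoded by a function on graphs, called a Weyl function, which does not refer to any particular manifold. In Theorem \ref{thmgraph} we show that the Weyl function of $L_m$ is the number of spanning trees directed toward the distinguished vertex. This function is multiplicative, so the logarithm of the generating series of the eigenvalues is a sum over connected graphs. Its terms of top degree come from trees, and a tree sees only a maximal polydisc.

In Theorem \ref{thmcrit} we deduce a necessary and sufficient condition, involving only the unit disc, for the first $r$ operators of odd weight of a multiplicative Weyl function to generate $\mathscr D(\Omega)$. For $L_m$ the condition is that the Catalan numbers are nonzero. This proves Conjecture \ref{conj} in every rank, together with its versions for line bundles and for compact duals (Theorem \ref{thmEP}). Engli\v s' theorem on the $Q_m$ is another special case.

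In Theorem \ref{thmcomm} we prove that the $L_m$ commute only on locally symmetric K\"ahler manifolds, and that the same is true of the $Q_m$. For planar domains, the commutation of the Berezin transform with the Laplacian was studied in \cite{Eng1}.

\vskip 30pt
\section{Higher Laplace--Beltrami operators in stable graphs}\label{secgraph}

All graphs are finite and directed, and may have loops and multiple edges. Automorphisms act on both vertices and edges. We use the terminology of \cite{Xu2}.

\begin{definition}
A \emph{pointed graph} $\Gamma=(V\cup\{\bullet\},E)$ has a distinguished vertex $\bullet$, which is fixed by $\Aut(\Gamma)$. The vertices in $V$ are \emph{ordinary}. A vertex is \emph{stable} if its inward and outward degrees are both at least $2$, and $\Gamma$ is \emph{stable} if all its ordinary vertices are. The \emph{weight} of $\Gamma$ is $w(\Gamma)=|E|-|V|$.
\end{definition}

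A stable pointed graph has $|V|\leq w(\Gamma)$, so the set $\mathcal G_1(m)$ of isomorphism classes of stable pointed graphs of weight $m$ is finite.

Fix $x\in M$. We work with Taylor series at $x$ and treat $z$ and $\bar z$ as independent variables. In \emph{normal coordinates} the metric has a potential
$$\Phi=|z|^2+\Psi,\qquad g_{i\bar j}=\partial_i\partial_{\bar j}\Phi,$$
where every monomial of $\Psi$ has degree at least $2$ in $z$ and at least $2$ in $\bar z$. Such coordinates are unique up to a unitary transformation.

Given a stable pointed graph $\Gamma$, put $\Phi$ at each ordinary vertex and a function $f$ at $\bullet$. For each edge apply $\partial_i$ at its tail and $\partial_{\bar i}$ at its head, and sum over $i$. Multiplying the results and evaluating at $z=0$ gives a number $\Gamma f(x)$. This defines a covariant differential operator, which we also denote by $\Gamma$.

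\begin{definition}
For a function $c$ on stable pointed graphs, put
\begin{equation}\label{eqT}
T_m=\sum_{\Gamma\in\mathcal G_1(m)}\frac{(-1)^{|V|}c(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma,\qquad T(t)=\sum_{m\geq0}t^mT_m.
\end{equation}
\end{definition}

By \cite[Thm.~4.6, Cor.~4.7]{Xu2}, the expression of $T_m$ in arbitrary coordinates is obtained by extending $c$ to semistable graphs so that it is unchanged by contracting a contractible edge. We identify $c$ with this extension and call it a \emph{Weyl function}. By \cite[Thm.~4.10]{Xu2}, the composition of stable pointed graphs of weights $m$ and $m'$ is a linear combination of elements of $\mathcal G_1(m+m')$, with coefficients independent of $M$.

Put $\xi_i=\partial_i\Phi=\bar z_i+\partial_i\Psi$. Then $(z,\xi)$ is a second system of formal coordinates at $x$.

\begin{lemma}\label{lemxi}
In the coordinates $(z,\xi)$,
$$L_mf(x)=\Big(\sum_i\frac{\partial^2}{\partial z_i\,\partial\xi_i}\Big)^mf\,\Big|_{z=\xi=0}.$$
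The same formula holds for a section $fe$ of a line bundle with a holomorphic frame $e$ such that $\|e\|^2=\exp(-\nu\Phi)$ for a constant $\nu$.
\end{lemma}
\begin{proof}
The vector field $\bar D^i=g^{i\bar j}\partial_{\bar j}$ satisfies $\bar D^iz_k=0$ and $\bar D^i\xi_k=\delta_{ik}$. Hence $\bar D^i=\partial/\partial\xi_i$. Christoffel symbols of mixed type vanish, so raising all indices of $f_{/\bar j_1\cdots\bar j_m}$ gives the tensor $f^{i_1\cdots i_m}=\partial_{\xi_{i_1}}\cdots\partial_{\xi_{i_m}}f$, and
$$L_mf=\nabla_{i_1}\cdots\nabla_{i_m}f^{i_1\cdots i_m}.$$
The remaining derivatives are all holomorphic, so we may first restrict to $\bar z=0$. This locus is also given by $\xi=0$. On it the Christoffel symbols $g^{k\bar l}\partial_i\partial_j\partial_{\bar l}\Psi$ and the connection form $-\nu\sum\xi_i\,dz_i$ vanish. So each $\nabla_i$ may be replaced by $\partial/\partial z_i$.
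\end{proof}

A \emph{spanning in-tree} of a pointed graph is a choice of one outgoing edge at each ordinary vertex, such that the chosen edges lead from every vertex to $\bullet$. Let $\tau(\Gamma)$ be the number of spanning in-trees.

\begin{theorem}\label{thmgraph}
On every K\"ahler manifold,
\begin{equation}\label{eqgraph}
\frac{L_m}{m!}=\sum_{\Gamma\in\mathcal G_1(m)}\frac{(-1)^{|V|}\tau(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma.
\end{equation}
\end{theorem}
\begin{proof}
Expand $f$ in powers of $z$ and $\bar z$, and repeatedly substitute
$$\bar z_i=\xi_i-\partial_i\Psi(z,\bar z).$$
The process converges formally, since $\partial_i\Psi$ has order at least $3$. Each factor $\bar z$ is either replaced by $\xi$, or joined to a new vertex $-\Psi$ along an outgoing edge of that vertex. We obtain the usual tree expansion of a formal inverse (cf.\ \cite{BCW}),
$$f=\sum_{\mathcal T}\frac{(-1)^{|V(\mathcal T)|}}{|\Aut(\mathcal T)|}\,\mathcal T(z,\xi).$$
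Here $\mathcal T$ runs over trees with root $\bullet$ and all edges directed toward the root, equipped with outgoing legs carrying $z$ and incoming legs carrying $\xi$. The set $V(\mathcal T)$ consists of the vertices other than the root. They carry Taylor coefficients of $\Psi$, so they are stable when the legs are counted.

By Lemma \ref{lemxi}, we must apply $\exp(t\sum_i\partial_{z_i}\partial_{\xi_i})$ and set $z=\xi=0$. This matches the outgoing legs with the incoming legs in all possible ways, with a factor $t$ for each new edge. The result is a sum over pairs $(\Gamma,\mathcal T)$, where $\Gamma$ is a stable pointed graph and $\mathcal T$ is a spanning in-tree of it. The number of new edges is $|E|-|V|=w(\Gamma)$, so the coefficient of a pair is
$$(-1)^{|V|}t^{w(\Gamma)}/|\Aut(\Gamma,\mathcal T)|.$$
For fixed $\Gamma$, the classes of pairs are the orbits of $\Aut(\Gamma)$ on spanning in-trees, with stabilizers $\Aut(\Gamma,\mathcal T)$. Hence the sum of $1/|\Aut(\Gamma,\mathcal T)|$ over these classes is $\tau(\Gamma)/|\Aut(\Gamma)|$.
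\end{proof}

Let $A$ be the adjacency matrix of the ordinary vertices, and let $D^+$ be the diagonal matrix of their outward degrees in $\Gamma$. By the matrix-tree theorem, the numerator in \eqref{eqgraph} equals $\det(A-D^+)$. This may be compared with Xu's formula \cite{Xu1} for the Berezin transform,
\begin{equation}\label{eqQ}
Q_m=\sum_{\Gamma\in\mathcal G_1(m)}^{\text{strongly connected}}\frac{\det(A-I)}{|\Aut(\Gamma)|}\,\Gamma.
\end{equation}
The case $m=3$ of \eqref{eqgraph} on symmetric domains is written out in Appendix \ref{ap}.

\vskip 30pt
\section{Multiplicative Weyl functions}\label{secmult}

Regard a stable pointed graph $\Gamma$ as a topological space and remove the point $\bullet$. Each connected component, with $\bullet$ put back, is a stable pointed graph, which we call a \emph{piece} of $\Gamma$. For instance, a loop at $\bullet$ is a piece.

\begin{definition}
A Weyl function $c$ is \emph{multiplicative} if $c(\Gamma)$ is the product of the values of $c$ on the pieces of $\Gamma$. In particular $T_0=1$.
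\end{definition}

The function $\tau$ is multiplicative, since a spanning in-tree is chosen independently in each piece. So is the Weyl function of \eqref{eqQ}: the matrix $A$ is block diagonal, and $\Gamma$ is strongly connected if and only if each piece is.

\begin{definition}
A \emph{bicolored graph} $G$ has stable white vertices and non-isolated black vertices. Let $V_\circ$ be the set of white vertices, and put $w(G)=|E|-|V_\circ|$. Merging all black vertices into $\bullet$ gives a stable pointed graph $G^\bullet$ of weight $w(G)$. If there is no black vertex, $\bullet$ is added as an isolated vertex.
\end{definition}

For a function $u$, the number $G(u)$ is defined like $\Gamma f(x)$, with $\Phi$ at each white vertex and $u$ at each black vertex. The next statement is a form of the linked cluster theorem.

\begin{proposition}\label{proplog}
Let $c$ be multiplicative and let $u(x)=0$. Then
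\begin{equation}\label{eqlog}
\log\big(T(t)e^u\big)(x)=\sum_{G\ \mathrm{connected}}t^{w(G)}\frac{(-1)^{|V_\circ|}c(G^\bullet)}{|\Aut(G)|}\,G(u).
\end{equation}
\end{proposition}
\begin{proof}
A derivative of $e^u$ at $x$ is a sum, over all set partitions of the differentiations, of products of derivatives of $u$. A stable pointed graph $\Gamma$ together with a partition of its half-edges at $\bullet$ is the same as a bicolored graph $G$ with $G^\bullet=\Gamma$. The stabilizer of the partition in $\Aut(\Gamma)$ is $\Aut(G)$. Therefore $(T(t)e^u)(x)$ is given by the sum in \eqref{eqlog}, taken over all bicolored graphs, including the empty one.

The pieces of $(G_1\sqcup G_2)^\bullet$ are those of $G_1^\bullet$ together with those of $G_2^\bullet$. Thus $t^{w(G)}(-1)^{|V_\circ|}c(G^\bullet)G(u)$ is multiplicative under disjoint union. If $G$ consists of $k_i$ copies of distinct connected graphs $G_i$, then $|\Aut(G)|=\prod_i k_i!\,|\Aut(G_i)|^{k_i}$. Hence the sum over all graphs is the exponential of the sum over connected ones.
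\end{proof}

\begin{corollary}\label{cortree}
Let $u=\lambda_1a_1+\cdots+\lambda_ra_r+b$, where the functions $a_j$ and $b$ vanish at $x$. The coefficient of $t^m$ in \eqref{eqlog} is a polynomial in $\lambda$ of degree at most $m+1$. Its part of degree $m+1$ is obtained by putting $b=0$ and keeping only those $G$ whose underlying undirected graph is a tree.
\end{corollary}
\begin{proof}
If $G$ has $q$ black vertices, then $G(u)$ has degree at most $q$ in $\lambda$, and its part of degree $q$ does not involve $b$. If $G$ is connected, then $|E|\geq|V_\circ|+q-1$. This says that $q\leq w(G)+1$, with equality exactly for trees.
\end{proof}

On the unit disc we take $x=0$ and
$$\Phi=-\log(1-|z|^2),\qquad P=\frac{1-|z|^2}{|1-z|^2}.$$

\begin{definition}\label{defs}
For a multiplicative Weyl function $c$, let $s_k=s_k(c)$ be the coefficient of $t^{2k-1}\lambda^{2k}$ in the series $\log\big(T(t)P^\lambda\big)(0)$ on the unit disc.
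\end{definition}

\begin{lemma}\label{lemcat}
For $c=\tau$ and all $k\geq1$,
$$s_k=\frac{(-1)^{k-1}}{k(2k-1)}\binom{2k-2}{k-1}.$$
\end{lemma}
\begin{proof}
On the disc $\xi=\bar z/(1-z\bar z)$, so that $\bar z=\xi/(1+z\xi)$ and
$$P^\lambda=(1-z)^{-\lambda}\big(1-\xi(1-z)\big)^{-\lambda}.$$
Thus $\partial_\xi^mP^\lambda|_{\xi=0}=\lambda(\lambda+1)\cdots(\lambda+m-1)(1-z)^{m-\lambda}$. With $\mu=\lambda(\lambda-1)$, Lemma \ref{lemxi} gives
$$L_mP^\lambda(0)=\prod_{j=0}^{m-1}(\lambda+j)(\lambda-1-j)=\prod_{j=0}^{m-1}\big(\mu-j(j+1)\big).$$
By Theorem \ref{thmgraph}, $F(t)=(T(t)P^\lambda)(0)$ is the exponential generating series of these numbers. It therefore satisfies $F'=\mu F-2tF'-t^2F''$, and $y=F'/F$ satisfies
\begin{equation}\label{eqric}
y=\mu-2ty-t^2y'-t^2y^2.
\end{equation}

Give $\lambda$ degree $1$ and $t$ degree $-1$. By Corollary \ref{cortree}, $y$ has degree at most $2$, so $ty$ and $t^2y'$ have degree at most $1$. The part $y_0$ of degree $2$ of $y$ then satisfies $y_0=\lambda^2-t^2y_0^2$. This is the equation of the Catalan numbers, and its solution is
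$$y_0=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\binom{2k-2}{k-1}\lambda^{2k}t^{2k-2}.$$
Integration in $t$ gives the result.
\end{proof}

\vskip 30pt
\section{Invariant differential operators}\label{secinv}

Let $\Omega\subset\mathbb C^n$ be an irreducible bounded symmetric domain of rank $r$ in its circled realization. Let $\mathbf G$ be the identity component of its automorphism group, and let $\mathbf K$ be the stabilizer of $0$, which acts by unitary maps. We need the following standard facts. See \cite{Loo} for (a) and (b), and \cite[Ch.~II]{Hel} for (c).

\smallskip
(a) There are orthonormal vectors $e_1,\dots,e_r$, a Jordan frame, whose span $W$ meets $\Omega$ in the unit polydisc. A suitable multiple of the Bergman metric has a $\mathbf K$-invariant potential $\Phi=|z|^2+O(|z|^4)$ with
$$\Phi(z_1e_1+\cdots+z_re_r)=-\sum_j\log(1-|z_j|^2).$$
Since $\Phi$ is invariant under $z\mapsto e^{i\theta}z$, the linear coordinates are normal at $0$. We use this metric. Rescaling it only multiplies each $T_m$ by a nonzero constant.

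\smallskip
(b) The polydisc is the orbit of $0$ under $r$ commuting copies of $SU(1,1)$ acting on $\Omega$. The central element of the $j$-th copy acts as the Peirce reflection $\sigma_j\in\mathbf K$ of $e_j$. By the Peirce decomposition, the common fixed space of $\sigma_1,\dots,\sigma_r$ in $\mathbb C^n$ is exactly $W$.

\smallskip
(c) There is an Iwasawa decomposition $\mathbf G=\mathbf{NAK}$ in which $\mathbf A$ consists of the real translations of the $r$ discs, and $\mathbf N$ contains the parabolic translations of each disc that fix its boundary point $1$. The horospherical coordinates $a_1,\dots,a_r$ are the $\mathbf N$-invariant functions on $\Omega$ with
$$a_j(z_1e_1+\cdots+z_re_r)=\log P(z_j).$$
The function $e_\lambda=\exp(\sum_j\lambda_ja_j)$ is an eigenfunction of every $L\in\mathscr D(\Omega)$, with eigenvalue $\gamma(L)(\lambda)=Le_\lambda(0)$. The Weyl group consists of all signed permutations. So Harish-Chandra's theorem says that, for certain constants $\rho_j$, the map $\gamma$ is an algebra isomorphism
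$$\gamma\colon\mathscr D(\Omega)\longrightarrow\mathbb C[p_1,\dots,p_r],\qquad p_k=\sum_{j=1}^r(\lambda_j-\rho_j)^{2k}.$$

\smallskip
Let $c$ be a multiplicative Weyl function. The $T_m$ commute with holomorphic isometries, so they lie in $\mathscr D(\Omega)$. Define $K_m\in\mathscr D(\Omega)$ by
$$\sum_{m\geq1}t^mK_m=\log T(t).$$

\begin{proposition}\label{propsym}
The polynomial $\gamma(K_m)$ has degree at most $m+1$, and
\begin{equation}\label{eqsym}
\gamma(K_{2k-1})=s_k(\lambda_1^{2k}+\cdots+\lambda_r^{2k})+\text{terms of lower degree}.
\end{equation}
\end{proposition}
\begin{proof}
Put $u=\sum_j\lambda_ja_j$. Since $\gamma$ is a homomorphism,
$$\sum_m t^m\gamma(K_m)=\log\big(T(t)e^u\big)(0).$$
Corollary \ref{cortree} gives the bound on the degree. It also shows that the part of degree $m+1$ is a linear combination of the numbers $G(u)$, where $G$ runs over bicolored trees of weight $m$. The coefficients do not depend on $\Omega$.

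Let $\Sigma$ be the group generated by the $\sigma_j$. It centralizes $\mathbf A$ and hence normalizes $\mathbf N$, so it preserves $u$. It also preserves $\Phi$. Thus the tensors at the vertices of $G$, which are Taylor coefficients of $\Phi$ and $u$ at $0$, are $\Sigma$-invariant.

Cut one edge of the tree $G$. It falls into two parts, each with a single free index, and each part evaluates to a $\Sigma$-invariant vector. By (b), the value $G(u)$ does not change if we insert on this edge the orthogonal projection onto $W$. The projection commutes with $\Sigma$, so the argument can be repeated for every edge. We conclude that $G(u)$ depends only on the restrictions of $\Phi$ and $u$ to $W$.

By (a) and (c), these restrictions are
$$-\sum_j\log(1-|z_j|^2)\qquad\text{and}\qquad\sum_j\lambda_j\log P(z_j).$$
A derivative of either function vanishes unless all its indices are equal. Since $G$ is connected, all edges must carry the same index $j$. As $G$ has $m+1$ black vertices, we get
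$$G(u)=(\lambda_1^{m+1}+\cdots+\lambda_r^{m+1})\,G_{\mathrm{disc}}(\log P),$$
where the last factor is computed on the unit disc. For $m=2k-1$, the corresponding linear combination of the numbers $G_{\mathrm{disc}}(\log P)$ is $s_k$, by Definition \ref{defs} and Corollary \ref{cortree}.
\end{proof}

\begin{theorem}\label{thmcrit}
Let $c$ be a multiplicative Weyl function, and let $\Omega$ be an irreducible bounded symmetric domain of rank $r$. Then $T_1,T_3,\dots,T_{2r-1}$ generate $\mathscr D(\Omega)$ if and only if $s_1s_2\cdots s_r\neq0$. In that case they are algebraically independent.
\end{theorem}
\begin{proof}
Put $\mathscr P_k=\mathbb C[p_1,\dots,p_k]$ for $0\leq k\leq r$. The $p_k$ are algebraically independent and homogeneous of degree $2k$ in $\lambda-\rho$. So an element of $\mathscr P_r$ of degree less than $2k$ lies in $\mathscr P_{k-1}$. For $1\leq k\leq r$, Proposition \ref{propsym} therefore gives
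$$\gamma(K_m)\in\mathscr P_{k-1}\quad(m\leq2k-2),\qquad\gamma(K_{2k-1})-s_kp_k\in\mathscr P_{k-1}.$$
The difference $T_m-K_m$ is a polynomial in $K_1,\dots,K_{m-1}$. Hence
\begin{equation}\label{eqtri}
\gamma(T_{2k-1})\in s_kp_k+\mathscr P_{k-1},\qquad1\leq k\leq r.
\end{equation}

If all $s_k$ are nonzero, \eqref{eqtri} is an invertible triangular change of variables, and $T_1,T_3,\dots,T_{2r-1}$ are free generators. If some $s_k$ vanishes, then the $k$ elements $\gamma(T_1),\gamma(T_3),\dots,\gamma(T_{2k-1})$ lie in $\mathscr P_{k-1}$, so they are algebraically dependent. They cannot then belong to a set of $r$ generators of $\mathscr P_r$.
\end{proof}

We can now prove Conjecture \ref{conj}.

\begin{theorem}\label{thmEP}
On an irreducible Hermitian symmetric space of rank $r$, of compact or noncompact type, the operators $L_1,L_3,\dots,L_{2r-1}$ freely generate the algebra of invariant differential operators. On an irreducible bounded symmetric domain, the same holds for the invariant differential operators on any homogeneous Hermitian holomorphic line bundle.
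\end{theorem}
\begin{proof}
For functions on a bounded symmetric domain $\Omega$, combine Theorem \ref{thmgraph}, Lemma \ref{lemcat} and Theorem \ref{thmcrit}.

The compact dual of $\Omega$ has the potential $-\Phi(z,-\bar z)$ in an affine chart. The substitution $\bar z\mapsto-\bar z$ in Taylor series identifies the actions of the complexified Lie algebra on the two spaces. It therefore identifies their algebras of invariant operators. Since \eqref{eqL} is homogeneous of degree $-m$ in the metric, $L_m$ corresponds to $(-1)^mL_m$. This proves the compact case.

A homogeneous line bundle over $\Omega$ has a holomorphic frame $e$ with $\|e\|^2=\exp(-\nu\Phi)$ for some real $\nu$. By Lemma \ref{lemxi}, formula \eqref{eqgraph} remains valid at $0$ in this frame. Near $0$, write the $\mathbf{NA}$-invariant section with value $e(0)$ at $0$ as $\exp(b)\,e$, where $b(0)=0$. The sections $e_\lambda\exp(b)\,e$ are joint eigensections of the invariant operators, and the eigenvalue map is again an isomorphism onto $\mathbb C[p_1,\dots,p_r]$ (see \cite{Shi,Shn}). By Corollary \ref{cortree}, adding $b$ to $u$ affects neither the degree bound nor the leading term in Proposition \ref{propsym}. So \eqref{eqtri} holds with the same numbers $s_k$.
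\end{proof}

The relation \eqref{eqtri} also gives the new generator contained in $L_{2k-1}$ explicitly: for $k\leq r$,
$$\gamma(L_{2k-1})\in(-1)^{k-1}\frac{(2k-2)!}{k}\binom{2k-2}{k-1}\,p_k+\mathbb C[p_1,\dots,p_{k-1}].$$

\begin{example}\label{exQ}
For the Berezin transform \eqref{eqQ} on the disc, with $\alpha=1/t$, the series $(T(t)P^\lambda)(0)$ is the asymptotic expansion of the classical eigenvalue
$$\frac{\Gamma(\alpha-\lambda)\Gamma(\alpha+\lambda-1)}{\Gamma(\alpha)\Gamma(\alpha-1)}.$$
Stirling's formula gives $s_k=1/(k(2k-1))$. So Theorem \ref{thmcrit} recovers the theorem of Engli\v s \cite{Eng2}, without using the eigenvalues in higher rank.
\end{example}

For reducible domains a weaker form of the conjecture survives.

\begin{proposition}\label{propred}
Let $\Omega$ be any bounded symmetric domain of rank $r$, with any invariant K\"ahler metric. Then $\mathscr D(\Omega)$ is a finitely generated module over the subalgebra generated by $L_1,L_2,\dots,L_{2r-1}$.
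\end{proposition}
\begin{proof}
The metric is a product, and on each irreducible factor it is $1/\varepsilon$ times the metric in (a), for some $\varepsilon>0$. This scaling multiplies $K_m$ by $\varepsilon^m$. The value of a connected graph in \eqref{eqlog} is the sum of its values on the factors. Hence, for every multiplicative $c$,
\begin{equation}\label{eqred}
\gamma(K_{2k-1})=s_k\sum_{j=1}^r\varepsilon_j^{2k-1}\lambda_j^{2k}+\text{terms of lower degree},
\end{equation}
where $\varepsilon_j$ is the constant of the factor to which $\lambda_j$ belongs.

Take $c=\tau$, and suppose that $\sum_j\varepsilon_j^{-1}(\varepsilon_j^2\lambda_j^2)^k=0$ for $1\leq k\leq r$. Collect the equal nonzero values among the $\varepsilon_j^2\lambda_j^2$. Each has a positive total coefficient, so by the Vandermonde determinant there are none. Thus the leading forms in \eqref{eqred} for $1\leq k\leq r$ vanish simultaneously only at $\lambda=0$. It follows that $\mathbb C[\lambda]$ is a finitely generated module over the Noetherian ring generated by $\gamma(K_1),\gamma(K_3),\dots,\gamma(K_{2r-1})$. So is its submodule $\gamma(\mathscr D(\Omega))$. Finally, these $K_m$ are polynomials in $L_1,\dots,L_{2r-1}$.
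\end{proof}

\vskip 30pt
\section{Commutativity on K\"ahler manifolds}\label{seccomm}

We return to an arbitrary K\"ahler manifold. Because graph coefficients are universal, the computation on polydiscs also determines when the $T_m$ commute.

\begin{theorem}\label{thmcomm}
Let $c$ be a multiplicative Weyl function with $s_1s_2\neq0$. For a K\"ahler manifold $M$, the following are equivalent:

(i) $T_1$ commutes with $T_2$ and $T_3$;

(ii) all $T_m$ commute with each other;

(iii) $M$ is locally symmetric.
\end{theorem}
\begin{proof}
If (iii) holds, then $M$ is locally isomorphic to a simply connected Hermitian symmetric space, possibly with a flat factor. The $T_m$ are invariant under its transvections. Invariant differential operators on a Riemannian symmetric space commute \cite[Ch.~II]{Hel}, so (ii) holds. Clearly (ii) implies (i).

Assume (i). Then $T_1$ commutes with
$$K_3=T_3-T_1T_2+\tfrac13T_1^3.$$
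The operator $K_3$ is a linear combination of elements of $\mathcal G_1(3)$, with coefficients independent of $M$. The order of a graph $\Gamma$ as a differential operator is at most
$$\deg(\bullet)=2w(\Gamma)-\sum_{v\in V}(\deg v-2).$$
So only four graphs in $\mathcal G_1(3)$ can have order at least $4$. One is the graph with three loops at $\bullet$. The other three have a single ordinary vertex, of degree $4$, carrying $0$, $1$ or $2$ loops. Identify covectors with vectors $v\in T^{1,0}M$, and let $R$, $\mathrm{Ric}$ and $S$ be the curvature tensor, the Ricci tensor and the scalar curvature. Up to nonzero constants, the principal symbols of the four graphs are
$$|v|^6,\qquad R(v,\bar v,v,\bar v),\qquad\mathrm{Ric}(v,\bar v)\,|v|^2,\qquad S\,|v|^4.$$

To find their coefficients in $K_3$, apply $K_3$ to $e_\lambda$ on the polydisc of dimension $n\geq2$. The leading terms contributed by the four graphs are nonzero multiples, independent of $n$, of
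$$\Big(\sum\lambda_j^2\Big)^3,\qquad\sum\lambda_j^4,\qquad\Big(\sum\lambda_j^2\Big)^2,\qquad n\Big(\sum\lambda_j^2\Big)^2.$$
By \eqref{eqred}, the total is $s_2\sum\lambda_j^4$ up to terms of lower degree. Comparing terms of degree $6$ shows that the first coefficient is zero. Comparing terms of degree $4$ for $n=2$ and $n=3$ then shows that the last two are zero and the second is not. Thus on every K\"ahler manifold $K_3$ has order at most $4$, and its symbol of order $4$ is a nonzero multiple of $R(v,\bar v,v,\bar v)$.

Listing $\mathcal G_1(1)$ shows that $T_1$ is $s_1\Delta$ plus a constant multiple of $S$. Since $[T_1,K_3]=0$, the two principal symbols Poisson commute. In other words, $R(v,\bar v,v,\bar v)$ is constant along the geodesic flow:
$$R_{i\bar jk\bar l/p}\,v^i\bar v^jv^k\bar v^lv^p+R_{i\bar jk\bar l/\bar p}\,v^i\bar v^jv^k\bar v^l\bar v^p=0.$$
We finish as in \cite{SV}. The two terms have different bidegrees in $(v,\bar v)$, so each of them vanishes. By the Bianchi identities, $R_{i\bar jk\bar l/p}$ is symmetric in $i,k,p$ and in $\bar j,\bar l$. Hence it is zero, and so is its conjugate. This proves $\nabla R=0$.
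\end{proof}

By Lemma \ref{lemcat} and Example \ref{exQ}, the theorem applies to both of our sequences.

\begin{corollary}
A K\"ahler manifold is locally symmetric if and only if $\Delta$ commutes with $L_2$ and $L_3$, and also if and only if $\Delta$ commutes with $Q_2$ and $Q_3$.
\end{corollary}

\appendix

\vskip 30pt
\section{Balanced graphs of weight three}\label{ap}

On a bounded symmetric domain $\Phi$ is invariant under rotations. So only \emph{balanced} graphs, in which each vertex has equal inward and outward degrees, contribute to \eqref{eqgraph}. Table \ref{tb} lists the balanced graphs in $\mathcal G_1(3)$ with $\tau\neq0$. The ordinary vertices are $u$ and $v$, the symbol $xy$ denotes an edge from $x$ to $y$, and $f_k=\partial^k\bar\partial^kf(0)$.

\begin{table}[h]
\caption{The terms of $L_3$ on a bounded symmetric domain}\label{tb}
\begin{tabular}{|l||c|c|c|c|}
\hline
edges & $|V|$ & $\tau$ & $|\Aut|$ & value on the disc\\
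\hline
${\bullet}{\bullet},\ {\bullet}{\bullet},\ {\bullet}{\bullet}$ & $0$ & $1$ & $6$ & $f_3$\\
\hline
${\bullet}u,\ {\bullet}u,\ u{\bullet},\ u{\bullet}$ & $1$ & $2$ & $4$ & $2f_2$\\
\hline
${\bullet}{\bullet},\ {\bullet}u,\ u{\bullet},\ uu$ & $1$ & $1$ & $1$ & $2f_2$\\
\hline
${\bullet}u,\ u{\bullet},\ uu,\ uu$ & $1$ & $1$ & $2$ & $12f_1$\\
\hline
$u{\bullet},\ {\bullet}v,\ uv,\ vu,\ vu$ & $2$ & $2$ & $2$ & $4f_1$\\
\hline
${\bullet}u,\ u{\bullet},\ uv,\ vu,\ vv$ & $2$ & $1$ & $1$ & $4f_1$\\
\hline
$u{\bullet},\ {\bullet}v,\ vu,\ uu,\ vv$ & $2$ & $1$ & $1$ & $4f_1$\\
\hline
\end{tabular}
\end{table}

On the disc the table gives $L_3f(0)=f_3-18f_2+36f_1$. For $f=|z|^2,|z|^4,|z|^6$ this equals $36,-72,36$. The same values follow from Lemma \ref{lemxi}, since $|z|^2=z\xi/(1+z\xi)$.

\end{document}
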